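\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper, total={6.25in, 9.49in}]{geometry}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\MAT}{\mathrm{MAT}}
\newcommand{\FBOX}{\hspace*{\fill}$\rule{0.17cm}{0.17cm}$}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Monge-bounded matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borsik, Frank, Madarasi, and Tak\'acs characterized the existence of an integer matrix with given bounds on its entries, on its total sum, and on the prefix sums of its rows and columns.
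We allow bounds on arbitrary segments of the rows and columns, and determine exactly how far their theorem extends.
If the bounds in each row and column satisfy a Monge condition, then the existence theorem remains valid and the linear system is box-TDI.
There is also a circulation model of polynomial size, which yields an equitable integer Carath\'eodory property.
This covers their segment-bounded matrices, for which they expected no network-flow formulation.
Conversely, if rows of any one fixed non-Monge type are admitted, then the existence theorem fails and feasibility is NP-complete.

We then let rows and columns be constrained by an arbitrary finite set $R$ of integer vectors, with bounds on the entries and on the row and column sums.
The existence theorem holds precisely when $R$ is the set of integer points of an integral g-polymatroid.
Feasibility is polynomial if every intersection of $R$ with a plank is a jump system, and it is NP-complete otherwise.
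\end{abstract}

\section{Introduction}

An {\bf alternating sign matrix} (ASM) is a square integer matrix in which each row and column has sum $1$, and each prefix of a row or column has sum $0$ or $1$.
Behrend and Knight~\cite{BK} and Striker~\cite{Str} proved that the corresponding linear inequalities describe the convex hull of ASMs.
Borsik, Frank, Madarasi, and Tak\'acs~\cite{BFMT} gave every prefix its own lower and upper bound, and called the resulting integer matrices {\bf prefix-bounded} (PBMs).
Their main result, Theorem~5.6 in~\cite{BFMT}, uses four families of inequalities to decide whether there is a PBM with given bounds on its entries and total sum.
They also observed that the constraint matrix is a network matrix.
From this they derived box-total dual integrality, a circulation algorithm, and a decomposition theorem conjectured by Brualdi and Dahl.

For segments other than prefixes, \cite{BFMT} gives examples in both directions.
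Bounds on both prefixes and suffixes make the problem NP-complete, as do bounds on all segments of a length given in the input (Remark~5.3 there).
On the other hand, if all segments of a row or column have the same bounds, then g-polymatroid intersection applies (Remark~5.4 there).
These matrices are called {\bf segment-bounded} in~\cite{BFMT}, where it is suggested that they have no network-flow formulation.
Subsequent work treats symmetry classes of ASMs~\cite{Mad} and Frobenius--K\H onig theorems for sign-alternating matrices~\cite{ELOSZ}.
As far as we know, the boundary between the tractable and the hard segment bounds has not been determined.

We determine it here.
Given bounds on the segments of a row or column, let $d(i,j)$ be the largest amount by which the $j$-th prefix sum can exceed the $i$-th.
The bounds satisfy the {\bf Monge condition} if
\[
 d(i,k)+d(j,l)\ge d(i,l)+d(j,k)
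\]
whenever $i,j,k,l$ are distinct and in cyclic order.
Prefix bounds satisfy this with equality.
Our main result is the following dichotomy.

\medskip
{\it If every row and column satisfies the Monge condition, then the existence theorem, box-total dual integrality, the circulation model, and the integer Carath\'eodory property all carry over from PBMs.
If rows of any one fixed non-Monge type are admitted, then the existence theorem, integrality, and integer decomposition all fail, and feasibility is NP-complete.}
\medskip

\noindent The positive half consists of Theorems~\ref{thm:exist} and~\ref{thm:circ} and Corollary~\ref{cor:ICP}.
The negative half is Theorem~\ref{thm:dich}.
In particular, the segment-bounded matrices of~\cite{BFMT} do have a circulation model, even one of linear size, see Remark~\ref{rem:linear}.

One may then ask for the same classification without any reference to segments.
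Let $R$ be an arbitrary finite set of integer vectors, and let rows and columns be required to belong to $R$, subject to bounds on the entries and on the row and column sums.
Theorem~\ref{thm:general} shows that there are now two different boundaries.
The existence theorem holds exactly when $R$ is the set of integer points of an integral g-polymatroid.
Feasibility is polynomial when every intersection of $R$ with a plank is a jump system, and NP-complete otherwise.

\medskip

Several ingredients come from earlier work.
In the bounded case, the solution sets of our Monge systems are the integral polypositroids of Lam and Postnikov~\cite{LP}, with one coordinate deleted.
They proved that the Monge condition singles out the base polytopes among the polytopes defined by cyclic segment bounds; see also Moriguchi and Murota~\cite{MM}.
Given this fact, the existence theorem is a short consequence of g-polymatroid intersection.
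Postnikov observed that integral polypositroids can be represented by flows, as reported in the introduction of~\cite{LS}.
In a dual setting, Chen and Tan~\cite{CT} realized Monge quasi-metrics by planar digraphs with real lengths, see also~\cite{LTY}.
We need integer capacities and a size independent of the bounds, so we give a direct construction.

The hardness proof adapts the idea of Feder~\cite{Fed} and Feder and Ford~\cite{FF} that a failure of the exchange axiom can be used to copy a Boolean variable.
The algorithm for general $R$ calls the even delta-matroid algorithm of Kazda, Kolmogorov, and Rol\'inek~\cite{KKR} inside a local search of the kind used in~\cite{Cor,FF,KKR}.

\medskip

Section~\ref{sec:gpoly} collects the results on g-polymatroids and jump systems that we use.
Section~\ref{sec:systems} studies a single row.
Section~\ref{sec:matrices} proves the existence theorem and lists special classes, and Section~\ref{sec:circ} constructs the circulation model.
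Section~\ref{sec:beyond} proves the converse and the classification for arbitrary $R$.

\subsection{Preliminaries}

We write $[i,j]\coloneqq\{i,\dots,j\}$, $[j]\coloneqq[1,j]$, and $S\coloneqq[m]\times[n]$.
A {\bf line} is a row or a column, and a {\bf segment} is a non-empty set of consecutive positions in a line.
For a vector $x$ and a set $X$ of coordinates, $\wt x(X)$ is the sum of $x$ over $X$, and $\ol X$ is the complement of $X$.
The sum of all coordinates of $x$ is denoted by $\Sigma x$, its $\ell_1$-norm by $\|x\|$, and the unit vectors by $e_u$.
Distances between vectors are $\ell_1$-distances.

All given bounds are integers, except that lower bounds may be $-\infty$ and upper bounds may be $+\infty$.
A {\bf box} is a set $\{x:f\le x\le g\}$, and a {\bf plank} is a set $\{x:\alpha\le\Sigma x\le\beta\}$.
A linear system is {\bf box-TDI} if it is totally dual integral after any rational bounds on the variables are added.
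Standard facts on flows, potentials, and total dual integrality can be found in~\cite{Sch}.

\begin{theorem}[{Gijswijt and Regts~\cite[Theorem~6]{GR}}]\label{thm:GR}
Let $P$ be a coordinate projection of a polyhedron defined by a totally unimodular matrix and an integer right-hand side, and let $k$ be a positive integer.
Every integer vector in $kP$ can be written as $\sum\mu_rz_r$, where the $z_r$ are affinely independent integer points of $P$ and the $\mu_r$ are positive integers with sum $k$. \FBOX
\end{theorem}

\section{Generalized polymatroids and jump systems}\label{sec:gpoly}

For set functions $p$ and $b$ that vanish on the empty set, consider the inequalities
\begin{equation}\label{eq:para}
\begin{aligned}
 b(X)+b(Y)&\ge b(X\cap Y)+b(X\cup Y),\\
 p(X)+p(Y)&\le p(X\cap Y)+p(X\cup Y),\\
 b(X)-p(Y)&\ge b(X-Y)-p(Y-X).
\end{aligned}
\end{equation}
The pair $(p,b)$ is {\bf strong} if they hold for all $X,Y$.
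It is {\bf weak} if they hold whenever $X\cap Y$, $X-Y$, and $Y-X$ are all non-empty.
A {\bf g-polymatroid} is either the empty set or a polyhedron $Q(p,b)\coloneqq\{x:p\le\wt x\le b\}$ given by a strong pair.
Parts (A)--(C) below are from~\cite{FT}, see also~\cite[Section~2]{BFMT}, and (D) is from~\cite[Chapter~4]{Mur}.

\begin{proposition}\label{prop:gpoly}
{\bf (A)} If $(p,b)$ is an integer-valued weak pair, then $Q(p,b)$ is an integral g-polymatroid.

\noindent{\bf (B)} A non-empty g-polymatroid $Q$ is given by the strong pair $p^*(X)\coloneqq\inf_{x\in Q}\wt x(X)$, $b^*(X)\coloneqq\sup_{x\in Q}\wt x(X)$.

\noindent{\bf (C)} Integral g-polymatroids are closed under direct sums and under intersection with a box or a plank.

\noindent{\bf (D)} Let $\emptyset\ne R\subseteq\Z^t$ and $\widehat R\coloneqq\{(-\Sigma x,x):x\in R\}\subseteq\Z^{[0,t]}$.
Suppose that for all $x,y\in\widehat R$ and $u$ with $x_u>y_u$, there is a $v$ with $x_v<y_v$ and $x-e_u+e_v\in\widehat R$.
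Then $R$ is the set of integer points of an integral g-polymatroid. \FBOX
\end{proposition}

\begin{theorem}[{\cite[Proposition~4.1 and Theorem~4.3]{BFMT}}]\label{thm:inter}
Let $(p_1^*,b_1^*)$ and $(p_2^*,b_2^*)$ be integer-valued strong pairs on $S$, and let $f\le g$ and $\alpha\le\beta$.
The system
\begin{equation}\label{eq:full}
 p_1^*\le\wt x\le b_1^*,\qquad p_2^*\le\wt x\le b_2^*,\qquad f\le x\le g,\qquad \alpha\le\Sigma x\le\beta
\end{equation}
is box-TDI.
It has an integer solution if and only if, for all $X_1,X_2\subseteq S$,
\begin{gather}
 p^*_1(X_1)+\wt f(X_2-X_1)\le b^*_2(X_2)+\wt g(X_1-X_2),\label{eq:c1}\\
 p^*_2(X_2)+\wt f(X_1-X_2)\le b^*_1(X_1)+\wt g(X_2-X_1),\label{eq:c2}\\
 b^*_1(X_1)+b^*_2(X_2)+\wt g(\ol{X_1}\cap\ol{X_2})-\wt f(X_1\cap X_2)\ge\alpha,\label{eq:c3}\\
 p^*_1(X_1)+p^*_2(X_2)+\wt f(\ol{X_1}\cap\ol{X_2})-\wt g(X_1\cap X_2)\le\beta.\label{eq:c4}
\end{gather}
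\FBOX
\end{theorem}

Each of \eqref{eq:c1}--\eqref{eq:c4} is a sum of inequalities of \eqref{eq:full}.
Hence, for arbitrary set functions $p_i^*$ and $b_i^*$, they hold whenever \eqref{eq:full} has a real solution.

For $x,y\in\Z^t$, a {\bf step} from $x$ toward $y$ is a vector $\sigma=\pm e_u$ with $\|x+\sigma-y\|<\|x-y\|$.
A set $R\subseteq\Z^t$, possibly empty, is a {\bf jump system}~\cite{BC} if it satisfies the following axiom.
\begin{quote}
If $x,y\in R$ and $\sigma$ is a step from $x$ toward $y$, then $x+\sigma\in R$, or $x+\sigma+\tau\in R$ for some step $\tau$ from $x+\sigma$ toward $y$.
\end{quote}
The integer points of an integral g-polymatroid form a jump system~\cite{BC}.
A {\bf delta-matroid} is a non-empty jump system of $(0,1)$-vectors.
It is {\bf even} if the coordinate sums of its members have the same parity.

An {\bf edge system} consists of Boolean variables and of constraints, each given as a list of permitted tuples, such that every variable occurs in exactly two constraints.
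A {\bf labeling} selects one permitted tuple for each constraint.
Its {\bf defect} is the number of variables on which the two selected tuples disagree.

\begin{theorem}[Kazda, Kolmogorov, and Rol\'inek~\cite{KKR}]\label{thm:KKR}
If all constraints of an edge system are even delta-matroids, then a labeling of minimum defect can be found in polynomial time. \FBOX
\end{theorem}

\section{Segment systems}\label{sec:systems}

A {\bf segment system} of length $t$ is a feasible system of inequalities $p(I)\le\wt x(I)\le b(I)$, where $I$ runs over the segments of $[t]$.
Let $Q\subseteq\R^t$ be its solution set, and let $s_j\coloneqq x_1+\dots+x_j$ for $j\in[0,t]$.

Define a digraph $G$ on $[0,t]$ as follows.
For $i<j$, it has an arc $ij$ of length $b([i+1,j])$ and an arc $ji$ of length $-p([i+1,j])$; arcs of infinite length are omitted.
Then $x\in Q$ if and only if $s$ is a feasible potential of $G$.
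Thus $Q$ is an integral polyhedron, and
\[
 d(i,j)\coloneqq\sup\{s_j-s_i:x\in Q\}\in\Z\cup\{+\infty\}
\]
is the distance from $i$ to $j$ in $G$.

\begin{lemma}\label{lem:support}
Let $[i_1+1,j_1],\dots,[i_q+1,j_q]$ be the maximal segments in $X\subseteq[t]$.
The supremum and the infimum of $\wt x(X)$ over $Q$ are
\begin{equation}\label{eq:support}
 b^*(X)=\min_\pi\sum_{r=1}^q d(i_r,j_{\pi(r)})\qquad\hbox{and}\qquad
 p^*(X)=-\min_\pi\sum_{r=1}^q d(j_r,i_{\pi(r)}),
\end{equation}
where $\pi$ runs over the permutations of $[q]$.
Each of the inequalities $\wt x(X)\le b^*(X)$ and $-\wt x(X)\le-p^*(X)$ with a finite right-hand side is a sum of inequalities of the segment system, repetitions allowed.
\end{lemma}
\begin{proof}
We have $\wt x(X)=\sum s_{j_r}-\sum s_{i_r}$, and the $2q$ indices are distinct.
The dual of maximizing this function asks for a cheapest uncapacitated flow in $G$ with unit supplies at the $i_r$ and unit demands at the $j_r$.
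If there is no such flow, then both sides of the first formula are $+\infty$.
Otherwise there is an integral optimal flow.
As $G$ has no negative cycle, we may take it to be a sum of $q$ shortest paths that match the $i_r$ to the $j_r$.
The arcs of these paths give the required sum of inequalities.
The case of $p^*$ is symmetric.
\end{proof}

Arrange $0,1,\dots,t$ on a cycle in this order.
A segment system is a {\bf Monge system} if
\begin{equation}\label{eq:monge}
 d(i,k)+d(j,l)\ge d(i,l)+d(j,k)\quad\hbox{for all distinct $i,j,k,l$ in cyclic order.}
\end{equation}
This depends only on $Q$, and it can be tested with $O(t^4)$ arithmetic operations.
For polytopes, the equivalence of (A) and (B) below is due to Lam and Postnikov~\cite[Section~4]{LP}.
The implication from (C) to (A) is the one that leads to hardness.

\begin{theorem}\label{thm:equiv}
For a segment system with solution set $Q$, the following are equivalent.

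\noindent{\bf (A)} The system is Monge.

\noindent{\bf (B)} $Q$ is a g-polymatroid.

\noindent{\bf (C)} $Q\cap\Z^t$ is a jump system.
\end{theorem}
\begin{proof}
Let $h<i<j<k$.
The four instances of \eqref{eq:monge} on these indices are the inequalities \eqref{eq:para} for the pair $(p^*,b^*)$ and the segments $[h+1,j]$ and $[i+1,k]$, the last inequality being taken in both orders.
Hence (B) implies (A) by Proposition~\ref{prop:gpoly}(B).
If (A) holds, then the restrictions of $p^*$ and $b^*$ to the segments, extended by infinite values, form a weak pair that defines $Q$.
This gives (B).
As (B) implies (C), it remains to show that (C) fails when
\begin{equation}\label{eq:viol}
 d(i,k)+d(j,l)<d(i,l)+d(j,k)
\end{equation}
for some distinct $i,j,k,l$ in cyclic order.

Let $F$ be the set of integer points of $Q$ with $s_k-s_i=d(i,k)$ and $s_l-s_j=d(j,l)$.
We first show that $s_j-s_i$ takes at least two values on $F$.
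By \eqref{eq:viol}, at least two integers $\lambda$ satisfy
\[
 d(i,k)-d(j,k)\le\lambda\le d(i,l)-d(j,l).
\]
For such a $\lambda$, put $(s'_i,s'_k,s'_j,s'_l)\coloneqq(0,d(i,k),\lambda,\lambda+d(j,l))$.
For $a\in\{i,k\}$ and $c\in\{j,l\}$, the triangle inequality gives
\begin{align*}
 s'_c-s'_a&\le d(i,l)-d(i,a)-d(c,l)\le d(a,c),\\
 s'_a-s'_c&\le d(j,k)-d(j,c)-d(a,k)\le d(c,a).
\end{align*}
The inequality $s'_c-s'_a\le d(a,c)$ also holds within $\{i,k\}$ and within $\{j,l\}$.
Therefore no negative cycle arises if we add to $G$ an arc $ac$ of length $s'_c-s'_a$ for every ordered pair of the four nodes.
An integer potential of the enlarged digraph gives a point of $F$ with $s_j-s_i=\lambda$.

Put $x_0\coloneqq s_0-s_t$.
The four indices cut the cycle into the half-open arcs $A_1=(i,j]$, $A_2=(j,k]$, $A_3=(k,l]$, and $A_4=(l,i]$.
We have $\wt x(A_1)=s_j-s_i$, and similarly for the other arcs.
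On $F$, each of the four sums $\wt x(A_r)$ determines the other three.
The integer maximizers over $Q$ of the linear function
\[
 W(x)\coloneqq(s_k-s_i)+(s_l-s_j)=\wt x(A_1)+2\wt x(A_2)+\wt x(A_3)
\]
are exactly the points of $F$.
Express $W$ in $x_1,\dots,x_t$.
Let $\mu$ be the largest absolute value of a coefficient, and let $Z\subseteq[t]$ be the set of coordinates that attain it.
Then $Z=A_2$ if $0\in A_4$, $Z=A_4$ if $0\in A_2$, and $Z=A_2\cup A_4$ otherwise.

Choose $x,y\in F$ with $\wt x(A_1)\ne\wt y(A_1)$ whose distance in $\Z^t$ is minimum.
They differ at some $u\in Z$.
After interchanging $x$ and $y$ if necessary, the step $\sigma=\pm e_u$ from $x$ toward $y$ has $W(\sigma)=\mu$.
In particular, $x+\sigma\notin Q$.
Suppose that $x'\coloneqq x+\sigma+\tau\in Q$ for a second step $\tau$ toward $y$.
Then $W(\tau)=-\mu$, so $\tau$ is supported in $Z$ and $x'\in F$.
One of $A_1$ and $A_3$ avoids $Z\cup\{0\}$, and on this arc $x$ and $x'$ have the same sum.
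It follows that $\wt{x'}(A_1)=\wt x(A_1)$.
But $x'$ is closer to $y$ than $x$ is, a contradiction.
Hence there is no such $\tau$, and (C) fails.
\end{proof}

By Proposition~\ref{prop:gpoly}(C), a Monge system remains Monge when bounds on the coordinates or on their sum are added, provided that it remains feasible.

\section{Monge-bounded matrices}\label{sec:matrices}

Suppose that every line of $S$ carries a Monge system, and let $f\le g$ and $\alpha\le\beta$.
Consider the linear system
\begin{equation}\label{eq:system}
\begin{cases}
 \hbox{every row and every column of $x$ satisfies its Monge system,}\\
 f\le x\le g,\qquad \alpha\le\Sigma x\le\beta.
\end{cases}
\end{equation}
Let $P$ be its solution set.
We call the integer points of $P$ {\bf Monge-bounded matrices}.

For $X\subseteq S$, apply \eqref{eq:support} to the part of $X$ in each row, and let $p_1^*(X)$ and $b_1^*(X)$ be the sums of these values over the rows.
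Define $p_2^*$ and $b_2^*$ from the columns in the same way.

\begin{theorem}\label{thm:exist}
{\bf (A)} A Monge-bounded matrix exists if and only if these four functions satisfy \eqref{eq:c1}--\eqref{eq:c4} for all $X_1,X_2\subseteq S$.

\noindent{\bf (B)} The system \eqref{eq:system} is box-TDI. In particular, $P$ is the convex hull of the Monge-bounded matrices.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:equiv}, the row systems define a direct sum of non-empty integral g-polymatroids.
By Lemma~\ref{lem:support}, its strong pair is $(p_1^*,b_1^*)$.
The same holds for the columns.
Hence \eqref{eq:system} and \eqref{eq:full} have the same solutions, and (A) follows from Theorem~\ref{thm:inter}.

By Lemma~\ref{lem:support}, each inequality of \eqref{eq:full} is a non-negative integer combination of inequalities of \eqref{eq:system}.
Add the same bounds on the variables to both systems.
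Substituting these combinations turns an integral optimal dual solution for \eqref{eq:full} into an integral dual solution of the same value for \eqref{eq:system}.
This proves (B).
\end{proof}

\subsection{Special classes of Monge-bounded matrices}

For prefix bounds $\varphi_j\le s_j\le\gamma_j$, with $\varphi_0=\gamma_0=0$, we have $d(i,j)=\gamma_j-\varphi_i$ for $i\ne j$.
Thus \eqref{eq:monge} holds with equality, and all permutations in \eqref{eq:support} give the same value.
In this case Theorem~\ref{thm:exist}(A) is Theorem~5.6 of~\cite{BFMT}.
More generally, feasible bounds on any laminar family of segments form a Monge system, by Proposition~\ref{prop:gpoly}(A).
The next class is far from laminar.

\begin{proposition}\label{prop:length}
Let $t\ge2$, let $\varphi:[t]\to\Z$ be convex, and let $\gamma:[t]\to\Z$ be concave, with $\varphi(t)-\varphi(t-1)\le\gamma(t)-\gamma(t-1)$.
If the bounds $\varphi(|I|)\le\wt x(I)\le\gamma(|I|)$ on all segments $I$ are feasible, then they form a Monge system.
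\end{proposition}
\begin{proof}
The bounds form a weak pair.
The first two inequalities in \eqref{eq:para} follow from concavity and convexity.
The third compares $|X\cap Y|$ increments of $\gamma$ with equally many increments of $\varphi$, and every increment of $\gamma$ is at least every increment of $\varphi$.
Now apply Proposition~\ref{prop:gpoly}(A) and Theorem~\ref{thm:equiv}.
\end{proof}

For $\gamma(\ell)=-\varphi(\ell)=\ell(2t-\ell)$, every arc of $G$ is the unique shortest path between its ends, so none of the $t(t+1)$ bounds is redundant.
Constant $\varphi$ and $\gamma$, together with bounds on the entries and the line sums, give the segment-bounded matrices of~\cite{BFMT}.
For the constant bounds $-a\le\wt x(I)\le a'$ with $0\le a\le a'$, formula \eqref{eq:support} reads $b^*(X)=a'+(q-1)a$ and $p^*(X)=-qa$ for $X\neq\emptyset$.

\section{Monge-bounded matrices and feasible circulations}\label{sec:circ}

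The constraint matrix of \eqref{eq:system} is in general not totally unimodular; this follows from Theorem~\ref{thm:dich}(B) below.
We obtain a circulation model by introducing additional variables.

\subsection{The network of a line}

Consider a digraph with integer bounds on its arcs and with terminal nodes $u_0,u_1,\dots,u_t$, where $u_0$ is called the {\bf root}.
A {\bf flow} is a function on the arcs that obeys the bounds and is conserved at the non-terminal nodes.
The network {\bf represents} $Q\subseteq\R^t$ if $Q$ is the set of vectors of net inflows at $u_1,\dots,u_t$.

\begin{lemma}\label{lem:network}
If the solution set $Q$ of a Monge system is bounded, then it is represented by a network with $O(t^2)$ nodes and $O(t^3)$ arcs.
The network can be constructed in strongly polynomial time.
\end{lemma}
\begin{proof}
Put $\delta(i,j)\coloneqq d(0,i)+d(i,j)-d(0,j)\ge0$ and $y_j\coloneqq d(0,j)-s_j$.
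Then $y_0=0$ and $\delta(0,j)=0$ for all $j$, and $x\in Q$ is equivalent to
\begin{equation}\label{eq:y}
 0\le y_k\le y_c+\delta(k,c)\qquad(k\in[t],\ c\in[0,t]).
\end{equation}
The function $\delta$ satisfies \eqref{eq:monge} and the triangle inequality, and $\delta(k,k)=0$.
Together these say that, for $i\ne j$,
\begin{equation}\label{eq:mono}
 \hbox{$\delta(i,c)-\delta(j,c)$ is non-increasing as $c$ moves forward on the cycle from $j$ to $i$.}
\end{equation}
Take $(i,j)=(k,0)$ and $(i,j)=(0,k)$.
We see that $\delta(k,\cdot)$ is non-increasing along $0,1,\dots,k$ and non-decreasing along $k,\dots,t,0$.
Hence, for each integer $r$ with $0\le r<\delta(k,0)$, the {\bf ball}
\[
 B_k(r)\coloneqq\{c\in[0,t]:\delta(k,c)\le r\}
\]
is a segment of $[t]$ containing $k$.
For fixed $k$, there are at most $t$ different balls.

\medskip
{\bf The network.}
For each $k\in[t]$ and each of these balls $B$, take an arc $a(k,B)$ with two new end nodes.
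Its capacity is the number of $r$ with $B_k(r)=B$.
These arcs form {\bf layer} $k$.
Write $u_{t+1}\coloneqq u_0$, and add arcs of infinite capacity
\begin{itemize}
\item from $u_k$ to the tail of $a(k,B)$ if $\min B=k$,
\item from the head of $a(k,B)$ to $u_{k+1}$ if $\max B=k$,
\item from the head of $a(k,B)$ to the tail of $a(k+1,B')$ if $\min B\le\min B'$ and $\max B\le\max B'$.
\end{itemize}
All arcs so far have lower bound $0$, and they form an acyclic digraph.
Finally, for $k\in[t]$, add an arc $u_0u_k$ whose value is fixed to $d(0,k)-d(0,k-1)$.
The balls and the capacities are found by sorting the values $\delta(k,\cdot)$.

If a flow has total value $y_k$ on layer $k$, then its net inflow at $u_k$ is
\[
 (d(0,k)-y_k)-(d(0,k-1)-y_{k-1}).
\]
So we must show that the possible vectors of layer totals are exactly the solutions of \eqref{eq:y}.

\medskip
{\bf Layer totals satisfy \eqref{eq:y}.}
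Decompose the flow on the acyclic part into paths between terminals with no inner terminal.
Such a path uses arcs $a(h,B_h),\dots,a(l,B_l)$, where $\min B_h=h$, $\max B_l=l$, and both ends of the balls are non-decreasing.
All these balls therefore lie in $[h,l]$.
Consequently, a path that uses $a(k,B)$ meets layer $c$ for every $c\in B$.
The arcs $a(k,B)$ with $c\in B$ thus carry at most $y_c$ in total.
The other arcs of layer $k$ correspond to radii $r<\delta(k,c)$, so their total capacity is at most $\delta(k,c)$.
This proves \eqref{eq:y}.

\medskip
{\bf Every solution of \eqref{eq:y} occurs.}
As $Q$ is an integral polytope, it suffices to consider an integer solution $y$.
For integers $r\ge0$, define
\[
 z_k(r)\coloneqq\min_{j\in[0,t]}\bigl(y_j+(\delta(k,j)-r)^+\bigr),
\]
where $w^+\coloneqq\max\{w,0\}$.
By \eqref{eq:y}, $z_k(0)=y_k$.
The choice $j=0$ gives $z_k(\delta(k,0))=0$.
Moreover, $z_k(r)-z_k(r+1)\in\{0,1\}$.

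For $1\le q\le y_k$, let $r$ be the largest integer with $z_k(r)=q$, and put $B_k^q\coloneqq B_k(r)$.
Different values of $q$ receive different radii $r<\delta(k,0)$.
For $q>y_k$, put $B_k^q\coloneqq\emptyset$.
In both cases,
\begin{equation}\label{eq:ball}
 c\in B_k^q\quad\hbox{if and only if}\quad z_k(\delta(k,c))\ge q.
\end{equation}

Let $k\in[t-1]$.
We claim that, for every $j\in[0,t]$,
\begin{align*}
 (\delta(k,j)-\delta(k,c))^+&\le(\delta(k+1,j)-\delta(k+1,c))^+&&\hbox{if }c\in[k+1,t],\\
 (\delta(k+1,j)-\delta(k+1,c))^+&\le(\delta(k,j)-\delta(k,c))^+&&\hbox{if }c\in[k].
\end{align*}
In the first case, the left-hand side is $0$ for $j\in[k+1,c]$.
Every other $j$ comes after $c$ in the order $k+1,\dots,t,0,\dots,k$, and then \eqref{eq:mono} for the pair $(k,k+1)$ gives the inequality.
In the second case, the left-hand side is $0$ for $j\in[c,k]$.
Every other $j$ comes before $c$ in the same order, and \eqref{eq:mono} applies again.

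Add $y_j$, minimize over $j$, and use \eqref{eq:ball}.
This yields
\begin{equation}\label{eq:nest}
 B_k^q\cap[k+1,t]\subseteq B_{k+1}^q\qquad\hbox{and}\qquad B_{k+1}^q\cap[k]\subseteq B_k^q.
\end{equation}
Now let $q\ge1$, and let $[h,l]$ be a maximal segment in $\{k:y_k\ge q\}$.
By \eqref{eq:nest}, both ends of $B_h^q,\dots,B_l^q$ are non-decreasing, $\min B_h^q=h$, and $\max B_l^q=l$.
Hence the arcs $a(h,B_h^q),\dots,a(l,B_l^q)$ lie on a path from $u_h$ to $u_{l+1}$.
Send one unit along this path, for each $q$ and each $[h,l]$.
Layer $k$ then has total value $y_k$.
The capacities are respected because the radii used in a layer are distinct.
\end{proof}

\subsection{The circulation model}\label{sec:model}

Suppose first that $f$ and $g$ are finite, and include the entry bounds in the Monge systems of the lines.
If one of these systems becomes infeasible, then $P$ is empty.
Otherwise, take the network of Lemma~\ref{lem:network} for every line, and reverse all arcs in the networks of the columns.

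For $(i,j)\in S$, add an {\bf entry arc} with bounds $f(i,j)$ and $g(i,j)$ from the terminal $u_j$ of row $i$ to the terminal $u_i$ of column $j$.
Add two nodes $v^1$ and $v^2$, an arc from $v^1$ to each row root, and an arc from each column root to $v^2$.
The values on these arcs are unrestricted.
Finally, add an arc $v^2v^1$ with bounds $\alpha$ and $\beta$.
Call the resulting network $D$.

\begin{theorem}\label{thm:circ}
{\bf (A)} If $f$ and $g$ are finite and $P\ne\emptyset$, then $P$ is the projection onto the entry arcs of the polyhedron of feasible circulations of $D$.
The network $D$ has $O(mn(m^2+n^2))$ arcs.

\noindent{\bf (B)} For arbitrary $f$ and $g$, the existence of a Monge-bounded matrix can be decided in strongly polynomial time by one circulation computation.
In the same way, a cheapest one can be found for any linear cost function that is bounded from below on $P$.
\end{theorem}
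\begin{proof}
Conservation at the terminals $u_1,u_2,\dots$ of a line says that the values on its entry arcs form the vector represented by the flow in its network.
Conservation at the roots, at $v^1$, and at $v^2$ puts the line sums and the total sum on the remaining arcs.
Thus (A) follows from Lemma~\ref{lem:network}.

For (B), let $M\ge1$ be an integer at least as large as the absolute value of every finite bound, and let $L\coloneqq(mn)!\,M$.
By Cramer's rule, every non-empty face of $P$ meets the box $[-L,L]^S$.
Adding this box to \eqref{eq:system} therefore changes neither feasibility nor the optimum value.
Now apply (A) and a strongly polynomial algorithm for cheapest integer circulations.
\end{proof}

\begin{corollary}\label{cor:ICP}
Let $k$ be a positive integer, and let $A$ be an integer matrix that satisfies \eqref{eq:system} with all bounds multiplied by $k$.
Then $A=\mu_1A_1+\dots+\mu_qA_q$, where the $A_r$ are affinely independent Monge-bounded matrices in $P$ and the $\mu_r$ are positive integers with sum $k$.
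Moreover, each entry, each line sum, and the total sum of every $A_r$ is the floor or the ceiling of the corresponding quantity of $A/k$.
\end{corollary}
\begin{proof}
Add these floors and ceilings to \eqref{eq:system} as bounds.
The systems of the lines remain Monge, and $A/k$ remains a solution.
Apply Theorems~\ref{thm:circ}(A) and~\ref{thm:GR}.
\end{proof}

In particular, a non-zero entry of $A_r$ has the sign of the corresponding entry of $A$.
So Corollary~\ref{cor:ICP} extends the sign-consistent decomposition of PBMs in~\cite[Corollary~5.4]{BFMT}.

\begin{remark}\label{rem:linear}
For the segment-bounded matrices of~\cite{BFMT}, $O(mn)$ arcs suffice.
Consider the finite bounds $-a\le\wt x(I)\le a'$ with $0\le a\le a'$.
They hold if and only if $s_j=w_j+r_j$ for $j\in[0,t]$, where $0\le r_j\le a$, the sequence $w$ is non-decreasing, and $w_t-w_0\le a'-a$.
Sufficiency is immediate.
For necessity, take
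\[
 w_j\coloneqq\max\Bigl\{\min_{i\in[0,t]}s_i,\ \max_{i\le j}s_i-a\Bigr\}
\]
and use $\max_i s_i-\min_i s_i\le a'$.

The line is therefore represented by the following network.
For $j\in[0,t]$, an arc $u_{j+1}u_j$ of capacity $a$ carries $r_j$.
An arc of capacity $a'-a$ leads from $u_0$ to a new node, and for $j\in[t]$ an uncapacitated arc from this node to $u_j$ carries $w_j-w_{j-1}\geq0$.
The case $0\le a'<a$ follows by negating $x$.
If $a<0$ or $a'<0$, then only the bounds on the entries and on the whole line matter.
Bounds on the line sums are placed on the arcs that join the roots to $v^1$ and $v^2$.
$\bullet$
\end{remark}

\section{Beyond Monge-bounded matrices}\label{sec:beyond}

Fix a non-empty set $R\subseteq\Z^t$ that is either finite or the set of integer solutions of a segment system.
We define a decision problem $\MAT(R)$.
In an instance, each line of $S$ either carries a Monge system, for example prefix bounds, or is an {\bf $R$-line}.
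An $R$-line has $t$ marked positions.
The entries in these positions, in their natural order, must form a member of $R$, and its other entries must be $0$.
The instance also contains entry bounds $f\le g$ and lower and upper bounds on every line sum.
The question is whether an integer matrix meets all these requirements.

An integer vector is {\bf admissible} for a line if it satisfies the constraint and the sum bounds of that line.
We assume that every line has an admissible vector.
Let $p_1^*(X)$ and $b_1^*(X)$ be the infimum and the supremum of $\wt x(X)$ over the matrices whose rows are admissible.
Define $p_2^*$ and $b_2^*$ in the same way from the columns.
Then \eqref{eq:c1} and \eqref{eq:c2} are necessary for solvability, while \eqref{eq:c3} and \eqref{eq:c4} are void, since the total sum is free.
We say that {\bf the existence theorem holds for $R$} if \eqref{eq:c1} and \eqref{eq:c2} are also sufficient in every instance.

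\begin{theorem}\label{thm:dich}
Let $R$ be the set of integer solutions of a segment system.

\noindent{\bf (A)} If the system is Monge, then the existence theorem holds for $R$, and $\MAT(R)$ is solvable in strongly polynomial time.

\noindent{\bf (B)} Otherwise, the existence theorem fails for $R$, and $\MAT(R)$ is NP-complete.
Furthermore, there is an instance whose linear system has a half-integral solution but no integer solution.
All this holds even if only rows are $R$-lines and the other lines have only entry bounds and sum bounds.
\end{theorem}

The linear system in (B) is not TDI, and its polyhedron does not have the integer decomposition property.

For general sets, the two boundaries separate.
A {\bf slice} of $R$ is its intersection with a plank; in particular, $R$ is a slice of itself.

\begin{theorem}\label{thm:general}
Let $R\subseteq\Z^t$ be an arbitrary non-empty finite set.

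\noindent{\bf (A)} The existence theorem holds for $R$ if and only if $R$ is the set of integer points of an integral g-polymatroid.

\noindent{\bf (B)} If every slice of $R$ is a jump system, then $\MAT(R)$ is solvable in polynomial time.
Otherwise it is NP-complete.
\end{theorem}

For example, $R=\{(0,0),(1,1)\}$ gives a polynomial problem for which the existence theorem fails.
In both theorems, membership in NP follows from that of integer programming; for finite $R$, we first guess the $R$-lines.

\subsection{Hardness}

\begin{lemma}\label{lem:hard}
Suppose that some slice of $R$ is not a jump system.
Then $\MAT(R)$ is NP-hard.
Moreover, some unsolvable instance admits a half-integral matrix between $f$ and $g$ in which every line is a convex combination of admissible vectors.
Hence the existence theorem fails for $R$.
In all these instances, only rows are $R$-lines, and the other lines have only entry bounds and sum bounds.
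\end{lemma}
\begin{proof}
The slice can be enforced by the sum bounds of the $R$-lines, so we may assume that it is $R$ itself.

\medskip
{\bf The gadget.}
Choose $x,y\in R$ and a step $\sigma_1$ from $x$ toward $y$ that violate the jump axiom, with $q\coloneqq\|x-y\|$ minimum.
Then $q\ge3$.
Write $y-x=\sigma_1+\dots+\sigma_q$, where $\sigma_r=\varepsilon_re_{a(r)}$ and $\varepsilon_r=\pm1$.
Call $\xi\in\{0,1\}^q$ {\bf valid} if $x(\xi)\coloneqq x+\sum\xi_r\sigma_r$ lies in $R$.
The all-zero and the all-one vectors are valid.
If $\xi$ is valid and $\xi_1=1$, then $x$, $x(\xi)$, and $\sigma_1$ also violate the axiom, so $\xi$ is the all-one vector by minimality.

Define three {\bf ports} $\eta_1\coloneqq\xi_1$, $\eta_2\coloneqq1-\xi_2$, and $\eta_3\coloneqq1-\xi_3$.
Among valid vectors,
\begin{equation}\label{eq:ports}
 \hbox{$\eta=(1,0,0)$ and $\eta=(0,1,1)$ both occur, and $\eta_1=1$ implies $\eta_2=\eta_3=0$.}
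\end{equation}
The variable $\xi_r$ will appear in the matrix as the entry $-\varepsilon_r\xi_r$.
For $r\le3$, this entry is $\pm\eta_r$ plus a constant, and we call this sign the {\bf polarity} of port $r$.

\medskip
{\bf The clauses.}
Satisfiability is NP-complete for formulas in which every clause has two or three literals with distinct variables, and every variable occurs once negated and twice unnegated.
Indeed, following Tovey~\cite{Tov}, start with a 3SAT formula in which each variable occurs at least twice.
Replace the occurrences of each variable by new variables, join these by a cycle of implications, and negate variables where needed.

Given such a formula, take a copy of the gadget for each variable.
Replace its negated occurrence by port~$1$ and its other occurrences by ports~$2$ and~$3$.
By \eqref{eq:ports}, the formula is satisfiable if and only if valid vectors can be chosen for the copies so that each clause contains a port of value~$1$.

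Next we arrange that the ports of each clause have a common polarity.
There is nothing to do if the three polarities of the gadget agree.
Otherwise, port~$1$ and one of the other ports have opposite polarities.
Denote these two ports by $\eta^+$ and $\eta^-$, according to their polarities.
They cannot both be $1$, and both $(1,0)$ and $(0,1)$ occur.

For each port $\eta$ of negative polarity in an original clause, take a new copy of the gadget.
Replace $\eta$ in that clause by the port $\eta^+$ of the new copy, and add the clause $\eta\vee\eta^-$.
Then $\eta^+=1$ forces $\eta=1$, and $\eta^+=\eta$ can always be achieved.
Thus satisfiability is unchanged.
Now each clause has at least two ports, all of the same polarity and from distinct copies, and no port lies in two clauses.

\medskip
{\bf The matrix.}
Each copy receives a row that is an $R$-line, with its marked positions in $t$ columns of its own.
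The sum of the $a$-th of these columns is fixed to $x_a$.
Each clause also receives a row.

For each variable $\xi_r$ of a copy, reserve a position in the $a(r)$-th column of that copy, and restrict its entry to $\{0,-\varepsilon_r\}$.
This position lies in the row of the clause that contains port $r$, if there is such a clause.
Otherwise it lies in a new row with no sum bounds.
All entries that are neither marked nor reserved are fixed to $0$.

If the reserved entries of a copy are $-\varepsilon_r\xi_r$, then the column sums force the marked entries of its row to be $x(\xi)$.
So this row requires precisely that $\xi$ be valid.
The ports of a clause have a common polarity, so the condition that their sum is at least $1$ is a bound on the sum of its row.
We impose this bound.
The instance is then solvable if and only if the formula is satisfiable.

Finally, start from an unsatisfiable formula and set every $\xi_r$ to $1/2$.
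The marked entries of each $R$-line become $(x+y)/2$.
All clause bounds hold, because each clause has at least two ports.
This gives the required half-integral matrix.
It is a real solution of \eqref{eq:full} with $\alpha=-\infty$ and $\beta=+\infty$.
Hence \eqref{eq:c1} and \eqref{eq:c2} hold, although the instance is unsolvable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
An $R$-line is described by a segment system whose solution set is the direct sum of $Q$ and a point.
In case (A) this system is Monge, and it remains so when the sum bounds are added.
Hence Theorems~\ref{thm:exist} and~\ref{thm:circ} apply.
In case (B), $R$ is not a jump system by Theorem~\ref{thm:equiv}, and Lemma~\ref{lem:hard} applies.
\end{proof}

\subsection{Sets whose slices are jump systems}

In the next two lemmas, $R$ is finite and all its slices are jump systems.
These assumptions also hold for $-R$ and for the slices of $R$.
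The values $\Sigma x$ with $x\in R$ are the {\bf levels} of $R$.

\begin{lemma}\label{lem:level}
Let $x,y\in R$, and let $\ell$ be a level with $\Sigma x\le\ell\le\Sigma y$.
Then some $w\in R$ satisfies $\Sigma w=\ell$ and $x\le w\le\max\{x,y\}$, where the maximum is taken coordinatewise.
\end{lemma}
\begin{proof}
Choose $w\in R$ of level $\ell$ closest to $x$.
Suppose that $w_u<x_u$.
In the slice between $\Sigma x$ and $\ell$, the step $e_u$ from $w$ toward $x$ must be followed by a negative step.
This gives a point of level $\ell$ closer to $x$, a contradiction.
Hence $w\ge x$.

Now choose $w$ closest to $y$ among the points of level $\ell$ with $w\ge x$.
Suppose that $w_u>\max\{x_u,y_u\}$.
In the slice between $\ell$ and $\Sigma y$, the step $-e_u$ from $w$ toward $y$ must be followed by a positive step.
The resulting point has level $\ell$, is at least $x$, and is closer to $y$, a contradiction.
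\end{proof}

Partition the levels into maximal arithmetic progressions with difference $2$.
The members of $R$ whose levels lie in one such progression form a {\bf piece} of $R$.

\begin{lemma}\label{lem:piece}
Every piece is a jump system.
\end{lemma}
\begin{proof}
Let $x$ and $y$ lie in the same piece, and let $\sigma$ be a step from $x$ toward $y$.
Replacing $R$ by $-R$ if necessary, assume that $\Sigma x\le\Sigma y$.
Apply the jump axiom in the slice between $\Sigma x$ and $\Sigma y$.
If it gives a point $x+\sigma+\tau$, then the level changes by $0$ or $2$, so this point lies in the piece.

Otherwise $x+\sigma$ lies in the slice.
Then $\Sigma(x+\sigma)=\Sigma x+1$, and $\ell\coloneqq\Sigma x+2\le\Sigma y$ is a level of the piece.
Lemma~\ref{lem:level}, applied to $x+\sigma$, $y$, and $\ell$, gives a point $x+\sigma+e_v$ of the piece, where $e_v$ is a step from $x+\sigma$ toward $y$.
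\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(A)]
Sufficiency follows from Proposition~\ref{prop:gpoly} and Theorem~\ref{thm:inter}.

Conversely, suppose that the existence theorem holds for $R$.
By Lemma~\ref{lem:hard}, all slices of $R$ are jump systems.
Furthermore,
\begin{equation}\label{eq:convex}
 x,y\in R,\quad w\in\Z^t,\quad x\le w\le y\qquad\hbox{imply}\qquad w\in R.
\end{equation}
Indeed, consider the $1\times t$ instance with one $R$-line, unconstrained columns, and $f=g=w$.
The vector $w$ satisfies \eqref{eq:full}, so this instance must be solvable.

We verify the condition of Proposition~\ref{prop:gpoly}(D) for the lifts of $x,y\in R$.
If $u=0$, then $\Sigma x<\Sigma y$.
Lemma~\ref{lem:level} with $\ell=\Sigma y$, followed by \eqref{eq:convex}, gives a $v$ with $x_v<y_v$ and $x+e_v\in R$.

If $u\in[t]$, apply the jump axiom to the step $-e_u$ in the slice between the levels of $x$ and $y$.
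If it gives a point $x-e_u+e_v$, we are done.
Otherwise it gives $x-e_u$ or $x-e_u-e_v$.
In both cases $\Sigma y<\Sigma x$, and $x-e_u\in R$ by \eqref{eq:convex}.
So coordinate $0$ is a suitable exchange partner for $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(B)]
By Lemma~\ref{lem:hard}, it remains to give an algorithm when all slices are jump systems.
Let $\rho\ge1$ be an integer that bounds the absolute values of the coordinates in $R$.
Intersect the entry bounds of each $R$-line with $[-\rho,\rho]$ at its marked positions and with $\{0\}$ elsewhere.
Fixing the $R$-lines of a solution leaves a Monge-bounded instance.
So the argument for Theorem~\ref{thm:circ}(B), with $M\ge\rho$, allows us to make all entry bounds finite.
Include the entry bounds and the sum bounds in the Monge systems.
We reject if any constraint becomes empty.

\medskip
{\bf Reduction to small ranges.}
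Build the network of Section~\ref{sec:model} with three changes.
Omit $v^1$ and $v^2$, identify all roots to a single node, and represent each $R$-line by one {\bf $R$-node} incident with its entry arcs.
We seek an integer function $z$ on the arcs that obeys the bounds, is admissible at each $R$-node, and is conserved at all other nodes except the root.
The net inflow at the root is a signed sum of the sums of the $R$-lines, so its absolute value is at most $\rho t(m+n)$.
We try each possible value.
Thus the net inflow is prescribed at every node other than the $R$-nodes.

By a flow computation, find an integer function $z^0$ that obeys the bounds and these prescriptions.
If there is none, discard the current value.
For any solution $z$, the difference $z-z^0$ becomes a circulation when the $R$-nodes are identified.
Decompose it into unit cycles whose signs agree with those of $z-z^0$.
At most $K\coloneqq2\rho t(m+n)$ of these cycles use an arc incident with an $R$-node.
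Adding only those cycles to $z^0$ gives another solution.
We may therefore add the bounds $z^0-K\le z\le z^0+K$.

\medskip
{\bf Reduction to an edge system.}
Write the value of each arc as its lower bound plus a sum of Boolean variables, one for each unit of its range.
Each variable then occurs in the constraints of two nodes.

At a node with prescribed net inflow, the constraint says that exactly $k$ of some literals $\lambda_1,\dots,\lambda_N$ equal $1$.
Here $0\le k\le N$, and $N$ is polynomially bounded.
As in Tutte's reduction~\cite{Tut}, introduce Boolean variables $\zeta_{ij}$ for $i\in[N]$ and $j\in[k]$, and replace the constraint by
\[
 \sum_i\zeta_{ij}=1\quad(j\in[k]),\qquad\qquad(1-\lambda_i)+\sum_j\zeta_{ij}=1\quad(i\in[N]).
\]
Each new constraint says that exactly one of its literals equals $1$.
It is thus an even delta-matroid with a list of polynomial size.

The constraint at an $R$-node has at most $2\rho t$ variables.
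It requires the arc values to lie in a slice $J$ of $R$.
Such a constraint is a jump system whenever $J$ is one.
To see this, take two permitted tuples and a variable in which they differ.
If they differ in the opposite direction in another variable of the same arc, flip both variables.
Otherwise the flip is a step in $J$, and a second step, if needed, is realized by flipping another variable in which the tuples differ.

Apply this observation to $J$ and, by Lemma~\ref{lem:piece}, to its pieces.
If the constraint of an $R$-node is empty, discard the current value at the root.
Otherwise it is a delta-matroid, and the pieces partition it into even delta-matroids, which we call its {\bf parts}.
Two permitted tuples at distance $2$ lie in the same part, because their levels differ by $0$ or $2$.
Every other constraint is regarded as a single part.

\begin{claim}\label{cl:local}
Suppose that a labeling $\psi^*$ of defect $0$ exists, and let $\psi$ be a labeling of positive defect.
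Then some labeling of smaller defect uses the same part as $\psi$ in all constraints but at most one.
\end{claim}

To prove the claim, consider the labelings that use the same parts as $\psi$ and have no larger defect.
Choose such a labeling $\psi'$ closest to $\psi^*$.
If its defect is $0$, we are done.
Otherwise, take a variable on which the two tuples of $\psi'$ disagree.
One of these tuples differs from $\psi^*$ in this variable, and we apply the jump axiom in its constraint.
If the variable can be flipped alone, then the defect decreases and only this constraint can change its part, as required.
Otherwise it can be flipped together with a second variable, again toward $\psi^*$.
This keeps the part, does not increase the defect, and gives a labeling closer to $\psi^*$.
That contradicts the choice of $\psi'$, and the claim follows.

\medskip
{\bf The algorithm.}
Start with any labeling.
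For each constraint and each of its parts, restrict that constraint to the chosen part and all other constraints to their current parts.
Minimize the defect by Theorem~\ref{thm:KKR}.
If the defect decreases for some choice, repeat with the new labeling.
The number of improvements is at most the number of variables.
By Claim~\ref{cl:local}, the final defect is $0$ if and only if the edge system is solvable.
\end{proof}

\begin{remark}
The same proofs apply when finitely many sets $R$ are admitted together: each conclusion is positive exactly when it is positive for every one of the sets.
For segment systems, a bound on the total sum does not affect the dichotomy, by Theorems~\ref{thm:exist} and~\ref{thm:circ}.
For arbitrary finite sets, Theorem~\ref{thm:general}(B) leaves two variants unclassified.
One allows a bound on the total sum.
The other forbids sum bounds on the $R$-lines, and leads to edge systems with arbitrary delta-matroid constraints, for which we know no polynomial algorithm.
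$\bullet$
\end{remark}

\end{document}
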